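\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\Komlos}{Koml\'{o}s}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\bm a}
\newcommand{\be}{\bm e}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}

\title{A doubling inequality and the lower bound $1+\sqrt{2}$ for the \Komlos\ constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We simplify the proof of Kunisky's lower bound on the \Komlos\ constant $K$.
The optimal constants in fixed dimension satisfy $\sqrt{2}\,K(2n) \geq K(n)+1$.
This gives his bound in every dimension $2^k$, and taking suprema gives $K \geq 1+\sqrt{2}$ in one step.
The proof applies his doubling map to an arbitrary matrix, so that unsatisfiability and row norms are no longer needed.
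Running the same recursion as an upper bound, we also reprove his theorem that $1+\sqrt{2}$ is optimal for formulas with read-once resolution proofs.
That argument uses neither convex duality nor the structure of minimally unsatisfiable formulas.
\end{abstract}

\section{Introduction}

For $\bA \in \RR^{m \times n}$, let
\begin{equation}
    \Delta(\bA) := \min_{\bx \in \{\pm 1\}^n} \|\bA\bx\|_{\infty}
\end{equation}
be its \emph{discrepancy}, and say that $\bA$ is \emph{normalized} if no column has $\ell^2$ norm greater than~1.
The \emph{\Komlos\ constants} are
\begin{align}
    K(n) &:= \max\{\Delta(\bA) : \bA \in \RR^{n \times n} \text{ normalized}\}, \\
    K &:= \sup_{n \geq 1} K(n).
\end{align}
For many years the best upper bound was Banaszczyk's $K(n) = O(\sqrt{\log n})$ \cite{Ban98}.
In September 2026, Guo, Fang, and Lu \cite{GFL26} proved the conjecture of \Komlos\ that $K$ is finite.
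Karingula and Lovett \cite{KL26} then gave an elementary proof, and Akbas and Sra \cite{AS26} showed that $K < 6.9013$.

In the other direction, Hollom's recent exposition \cite{Hol26} reports that the record is still the following result of Kunisky \cite[Theorem 1.1]{Kun23}.

\begin{theorem}
    \label{thm:lower}
    For every integer $k \geq 0$,
    \[
        K(2^k) \geq 2^{-k/2} + \sum_{a=1}^{k} 2^{-a/2}.
    \]
    In particular, $K \geq 1+\sqrt{2}$.
\end{theorem}

\noindent
Kunisky gives three proofs, and we know of no others.
Each shows that an explicit matrix is \emph{unsatisfiable}, a property of its sign pattern, and then bounds its discrepancy by the $\ell^1$ norms of its rows.
In Section~\ref{sec:doubling} we instead compare $K(2n)$ with $K(n)$ directly.
The doubling map we use comes from his second proof, and its effect on the $\ell^\infty$ norm was computed, with other weights and for a different problem, by Albors et al.\ \cite{ABG24}.
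Thus we claim no new construction.
The second proof was already short, and our simplification of it consists in removing its auxiliary notions and the invariant carried through its induction.
Section~\ref{sec:comparison} gives the precise comparison.

The saving is larger for the second main result of \cite{Kun23}, which says that formulas with read-once resolution proofs cannot give a better bound through row norms.
In Section~\ref{sec:optimality} we derive that result from a single inequality, the upper-bound counterpart of the doubling step.
None of our proofs depends on a cited result.

\subsection{Notation}

We write $(\bx,\by)$ for the concatenation of two vectors and $\be_i$ for the standard basis vectors.
The smallest $\ell^1$ norm of a row of $\bA$ is denoted $\delta(\bA)$.
We set $\tau := 1+\sqrt{2}$, the solution of $\sqrt{2}\,\tau = \tau + 1$.

\section{Doubling and the \Komlos\ constant}
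\label{sec:doubling}

We will show that, for every $n \geq 1$,
\begin{equation}
    \label{eq:doubling}
    K(2n) \geq \frac{K(n)+1}{\sqrt{2}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
    Let $\bA$, with columns $\ba_1,\dots,\ba_n$, attain $K(n)$.
    Define $\bB \in \RR^{2n \times 2n}$ by
    \begin{equation}
        \label{eq:map}
        \bB(\bx,\by) := \frac{1}{\sqrt{2}}\,(\bA\bx+\by,\ \bA\bx-\by), \qquad \bx,\by \in \RR^n.
    \end{equation}
    Its columns are the vectors $(\ba_j,\ba_j)/\sqrt{2}$ and $(\be_i,-\be_i)/\sqrt{2}$, so it is normalized.
    Since $\max\{|s+t|,|s-t|\} = |s|+|t|$ for real $s$ and $t$, all $\bx,\by \in \{\pm 1\}^n$ satisfy
    \begin{equation}
        \label{eq:identity}
        \sqrt{2}\,\|\bB(\bx,\by)\|_\infty = \max_i \big(|(\bA\bx)_i| + |y_i|\big) = \|\bA\bx\|_\infty + 1 \geq K(n)+1.
    \end{equation}
    This proves \eqref{eq:doubling}.
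    Applying it $k$ times, starting from $K(1)=1$, gives the bound on $K(2^k)$.
    Taking the supremum over $n$ instead gives $\sqrt{2}\,K \geq K+1$, so $K \geq 1+\sqrt{2}$.
\end{proof}

\subsection{Comparison with unsatisfiable matrices}
\label{sec:comparison}

In the terminology of \cite{Kun23}, a matrix is \emph{unsatisfiable} if every sign vector, or its negative, agrees in sign with all the non-zero entries of some row.
The simplest earlier proof we know, Proof~2 in Section~3.1 there, rests on four steps:
\begin{enumerate}
    \item Unsatisfiable matrices have $\Delta(\bA) \geq \delta(\bA)$.
    \item A matrix is built from the complete binary tree, and its column norms and its value of $\delta$ are found by counting vertices at each depth.
    \item Up to permuting rows and columns, these matrices are the iterates of \eqref{eq:map}.
    \item By induction along this recursion, they are unsatisfiable.
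\end{enumerate}
A remark following that proof notes that \eqref{eq:map} preserves normalization and unsatisfiability and sends $\delta$ to $(\delta+1)/\sqrt{2}$.
This already allows one to skip the second and third steps.
One must still carry unsatisfiability through the induction, track $\delta$, and convert to $\Delta$ at the end.

These tasks are unnecessary because the gain of 1 in \eqref{eq:identity} occurs in every coordinate, whatever made $\bA\bx$ large.
In particular, we may double an extremal matrix without knowing anything about it.
This is why we obtain an inequality between the constants themselves, and why the bound on $K$ needs no example, induction, or geometric series.

The closest other work is the Lifting Theorem of \cite[Theorem 2]{ABG24}, which concerns the \emph{average} of $\|\bA\bx\|_\infty$ for matrices with unit \emph{rows}.
Its proof contains a weighted form of the equalities in \eqref{eq:identity}.
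The inequality \eqref{eq:doubling} follows easily from that computation, but we have not seen it stated.

\section{Optimality for read-once resolution}
\label{sec:optimality}

The lower bound came from the identity $\max\{|s+t|,|s-t|\} = |s|+|t|$.
The matching upper bound will come from the inequality
\begin{equation}
    \label{eq:cs}
    |s|+|t| \leq \sqrt{2}\,\sqrt{s^2+t^2}.
\end{equation}

We first recall the setting.
Let $F$ be a set of disjunctive clauses in Boolean variables $z_1,\dots,z_n$.
A \emph{read-once resolution proof} for $F$ is a finite rooted tree with a clause $C_v$ at each vertex $v$, subject to three conditions.
The root carries the empty clause.
The leaves carry distinct clauses of $F$.
Every internal vertex $v$ has exactly two children $u$ and $u'$, and
\begin{equation}
    \label{eq:resolution}
    C_u = z_p \vee G, \qquad C_{u'} = \neg z_p \vee H, \qquad C_v = G \vee H
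\end{equation}
for some index $p$ and clauses $G$ and $H$.

For a clause $C$, let $S(C)$ consist of $0$ and of the indices of the variables occurring in $C$.
Say that $\bA$ is \emph{supported on $F$} if its rows are indexed by $F$, its columns are indexed by $0,\dots,n$, and $A_{Cj}=0$ whenever $j \notin S(C)$.
The matrices that \cite{Kun23} associates to $F$ are of this kind: they are entrywise rescalings of the signed clause-variable matrix with a column of ones adjoined as column~0.
The following therefore contains \cite[Theorem 4.1]{Kun23}, which asserts that $\delta(\bA) < 1+\sqrt{2}$ when such a matrix is normalized and $F$ has a read-once resolution proof.

\begin{theorem}
    \label{thm:optimal}
    Suppose $F$ has $m$ clauses and a read-once resolution proof.
    Then every normalized $\bA$ supported on $F$ satisfies
    \[
        \delta(\bA) \leq 1+\sqrt{2}-\sqrt{2/m}.
    \]
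    When $m$ is a power of 2, equality holds for some such $F$ and $\bA$.
\end{theorem}

\noindent
For $m=2^k$, the right-hand side equals the lower bound in Theorem~\ref{thm:lower}.

\subsection{Proof of Theorem~\ref{thm:optimal}}

\begin{proof}
    For a vertex $v$, restrict $\bA$ to the rows carried by the leaves of the subtree rooted at $v$.
    Let $m_v$ be the number of these rows, and let $w_v(j) \leq 1$ be the $\ell^2$ norm of column $j$ of the restriction.
    Define
    \[
        W(v) := \sum_{j \in S(C_v)} w_v(j).
    \]
    At a leaf, $W$ is the $\ell^1$ norm of the corresponding row.
    At the root only $j=0$ contributes, so $W \leq 1$.

    Let $v,u,u',p$ be as in \eqref{eq:resolution}.
    No row occurs below both children, so $w_v(j)^2 = w_u(j)^2 + w_{u'}(j)^2$.
    Also, $S(C_u)$ and $S(C_{u'})$ lie in $S(C_v) \cup \{p\}$.
    Hence \eqref{eq:cs} gives
    \begin{equation}
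        \label{eq:split}
        W(u)+W(u') \leq \sum_{j \in S(C_v) \cup \{p\}} \sqrt{2}\,w_v(j) \leq \sqrt{2}\,\big(W(v)+1\big).
    \end{equation}
    So if $W(v)<\tau$, some child has $W < (\tau+1)/\sqrt{2} = \tau$.
    Descending from the root to a leaf, we conclude that $\delta(\bA)<\tau$.
    This is already the statement proved in \cite{Kun23}.

    For the dependence on $m$, put $\varepsilon := \tau-\delta(\bA) > 0$.
    We claim that $W(v) \geq \tau-\varepsilon\sqrt{m_v}$ for every $v$.
    This holds at the leaves.
    If it holds at both children of $v$, then \eqref{eq:split} and \eqref{eq:cs} give
    \[
        W(v) \geq \sqrt{2}\,\tau - 1 - \varepsilon\,\frac{\sqrt{m_u}+\sqrt{m_{u'}}}{\sqrt{2}} \geq \tau-\varepsilon\sqrt{m_v}.
    \]
    At the root we obtain $1 \geq \tau-\varepsilon\sqrt{m}$, that is, $\varepsilon \geq \sqrt{2/m}$.

    For equality, start with the formula whose only clause is empty and with the matrix $[1]$.
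    Repeatedly replace every clause $C$ by $C \vee z_C$ and $C \vee \neg z_C$, where $z_C$ is a new variable, and apply \eqref{eq:map} to the matrix.
    The resolution proof extends by giving each leaf two children, and the new matrix is normalized and supported on the new formula.
    A row of $\ell^1$ norm $t$ becomes two rows of $\ell^1$ norm $(t+1)/\sqrt{2}$, which divides $\tau-t$ by $\sqrt{2}$.
    After $k$ rounds there are $2^k$ rows, each of $\ell^1$ norm $\tau-\sqrt{2/2^k}$.
\end{proof}

\subsection{Comparison with the dual certificate and the stick game}

The proof in \cite{Kun23} first reduces to minimally unsatisfiable formulas with one more clause than variables, and invokes their description by trees \cite{Kul00}.
It then writes the best normalization as a second-order cone program, computes the dual, constructs a dual certificate, and evaluates the certificate by an identity for binary trees.
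Inequality \eqref{eq:split} replaces all of these steps.
The term $\sqrt{2/m}$ is not stated there, although it can also be extracted from that certificate by the Cauchy--Schwarz inequality.

The quantity $W$ is suggested by Kunisky's \emph{stick game} \cite[Section 4.3]{Kun23}.
A move adds a unit stick to a pile and then breaks every stick in that pile in two, forming two piles.
A pile is scored by the sum of the square roots of its lengths.
The numbers $w_v(j)^2$ play the role of the lengths, and $W(v)$ that of the score.
Kunisky deduces from his optimality theorem that the scores cannot all exceed $1+\sqrt{2}$.
Our argument solves the game directly, by following the pile of smaller score after each split, and applies this strategy to the resolution proof as given.

The read-once hypothesis enters through the disjointness of the rows below two siblings.
We make no claim about arbitrary unsatisfiable formulas, for which the bound $1+\sqrt{2}$ is conjectured in \cite{Kun23}.

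\end{document}
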